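\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\st}{st}

\title{Gromov--Hausdorff Limits of Definable Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A definable metric space is a set, together with a distance function, both definable in an o-minimal structure on the real field. We consider limits of sequences from a definable family of such spaces. We show that their Gromov--Hausdorff limits again form a definable family, that each is attained along a definable curve, and that they have finitely many topological types. This holds in every polynomially bounded structure and in $\R_{\exp}$ and $\R_{{\rm an},\exp}$. For these structures it extends to arbitrary definable metrics the theorems of Br\"ocker, Marker and Steinhorn, and van den Dries on Hausdorff limits in Euclidean space.
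\end{abstract}

\maketitle

\section*{Introduction}

A Hausdorff limit of compact semialgebraic sets of bounded complexity is semialgebraic, by a theorem of Br\"ocker~\cite{Br}. Work of Marker and Steinhorn~\cite{MS} gives the same conclusion in any o-minimal structure on the real field, and van den Dries~\cite{D05} showed that the Hausdorff limits of a definable family themselves form a definable family. Geometric proofs are given in~\cite{KPV,LS}. These results also describe Gromov--Hausdorff limits of sets with the Euclidean distance. Bernig and Lytchak~\cite{BL} treated one-parameter subanalytic families with the inner distance.

One may instead allow any definable distance function. The resulting \emph{definable metric spaces} were studied systematically by Walsberg~\cite{W}. They include snowflakes, definable families of compact sets with the Hausdorff distance, and the Heisenberg group with its gauge distance. The last has no bi-Lipschitz embedding in a Euclidean space~\cite{Se}, so there is in general no ambient space in which to take Hausdorff limits.

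Is a Gromov--Hausdorff limit of members of a definable family of metric spaces again definable? As far as we know, the question goes back to van den Dries and Walsberg. For semialgebraic families it can be approached through Mellor's description of imaginaries in real closed valued fields~\cite{Me}. We recall an announcement of that case by Hrushovski and Walsberg, which we have not been able to confirm, and we claim no priority for it. Mellor's description already fails in the subanalytic setting~\cite{HHM}.

We answer the question by reducing it to pseudometrics on a line. Our argument applies to the structures \emph{of finite order} defined in Subsection~\ref{S:order}. These include all polynomially bounded structures, as well as $\R_{\exp}$ and $\R_{{\rm an},\exp}$. Here is the result.\medskip

\noindent{\bf Theorem~\ref{Th:main}.}
{\it Let $n\geq1$, and let $\{X_a\mid a\in A\}$ be a family of nonempty metric spaces of dimension at most $n$, definable in an o-minimal structure of finite order. There is a definable family $\{Y_b\mid b\in B\}$ of compact metric spaces of dimension at most $n$ such that the following are equivalent for a compact metric space $Y$.
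\begin{enumerate}
\item $Y$ is the Gromov--Hausdorff limit of a sequence $\{X_{a_i}\mid i\in\N\}$.
\item $Y$ is isometric to $Y_b$ for some $b\in B$.
\item $Y=\lim_{s\to\infty}X_{a(s)}$ for a definable curve $a\colon\R\to A$.
\end{enumerate}
The same holds for pointed families and pointed limits, with `proper' in place of `compact'.}\medskip

It follows that the compact limits are polyhedra of dimension at most $n$, of finitely many topological types. It also follows that the proper tangent cones of a definable metric space lie in one definable family. The distance functions need not be continuous, and we assume no curvature or doubling bound. We do not know whether the theorem holds in every o-minimal structure. Finite order is used only to prove Lemma~\ref{L:scale}.

Section~1 collects facts about standard parts and proves a local normal form for definable functions of one variable. Section~2 recalls Gromov--Hausdorff convergence and describes limits in terms of an elementary extension. Section~3 restates the theorem and derives its consequences, and Section~4 contains the proof.

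\section{Some o-minimal geometry}

Let $\calR$ be an o-minimal expansion of the real field, with a constant for each real number. \emph{Definable} means definable in $\calR$. We freely use monotonicity, cell decomposition, uniform finiteness, and definable choice, for which see~\cite{D98}. The structure is \emph{polynomially bounded} if each definable function $\R\to\R$ is eventually bounded by a polynomial. Otherwise it defines $\exp$, by a theorem of Miller~\cite{Mi}.

\subsection{Standard parts}

Fix a $(2^{\aleph_0})^+$-saturated elementary extension $\calR^*$ of $\calR$, with underlying field $\R^*$. A set is \emph{$*$-definable} if it is definable with parameters in $\calR^*$. The extension of a definable set $S$ is written $S^*$. Let $\calO\subset\R^*$ be the ring of finite elements, $\mm$ its ideal of infinitesimals, and $\st\colon\R^*\to\R\cup\{\pm\infty\}$ the standard part. Write
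\[
 x\approx y\ \mbox{ if }\ x-y\in\mm\,,\qquad
 x\ll y\ \mbox{ if }\ x/y\in\mm\,,\qquad
 x\asymp y\ \mbox{ if }\ x/y\in\calO\smallsetminus\mm\,.
\]
A \emph{real interval} is an interval $[\alpha,\beta]\subset\R^*$ whose endpoints $\alpha<\beta$ are real.

We use the expansions $(\calR^*,\calO)$ and $(\calR^*,\R)$ of $\calR^*$ by a predicate for $\calO$ or for $\R$.

\begin{proposition}[van den Dries and Lewenberg~\cite{DL}]\label{P:convex}
Let $\phi(c,z)$ be a formula of $(\calR^*,\calO)$.
\begin{enumerate}
\item If $z$ is a single variable, there is a number $K$ such that, for every $c$, the set $\{z\mid\phi(c,z)\}$ is a union of at most $K$ convex sets.
\item There are definable maps $F_1,\dotsc,F_l$ such that, whenever $\omega\in\R^*\smallsetminus\calO$ and $\phi(c,z)$ holds for some $z$, it holds for one of the points $z=F_i(c,\omega)$.
\end{enumerate}
\end{proposition}

Both statements follow by compactness from quantifier elimination for the theory of $(\calR^*,\calO)$ relative to that of $\calR$. Indeed, every model of this theory is weakly o-minimal, and in every model the $\calR$-definable closure of $c$ and $\omega$ is an elementary substructure.

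\begin{proposition}[\cite{D05,DL,MS}]\label{P:tame}
\mbox{}
\begin{enumerate}
\item For a formula $\phi(c,x)$ of $(\calR^*,\R)$, the sets $\{x\in\R^n\mid\phi(c,x)\}$, for $c\in(\R^*)^m$, all belong to one definable family.
\item If $\calR\prec\mathcal H\preceq\calR^*$ and $\mathcal H\neq\calR$, then $(\mathcal H,\R)$ is an elementary substructure of $(\calR^*,\R)$.
\end{enumerate}
\end{proposition}

The uniformity in (i) also comes from compactness, as these sets are definable in the small model of every tame pair. We need two facts about polynomially bounded structures.

\begin{proposition}\label{P:pb}
Let $\calR_0$ be a polynomially bounded reduct of $\calR$ that expands the real field.
\begin{enumerate}
\item {\rm(Preparation~\cite{DS02})} Let $f\colon\R^*\to\R^*$ be definable with parameters in the language of $\calR_0$. Then $\R^*$ is a finite union of points and intervals, on each of which $f(t)=a|t-\theta|^\lambda U(t)$ with $a,\theta\in\R^*$, $\lambda\in\R$, and $\frac12<U<2$.
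\item {\rm(Valuation inequality~\cite{D97})} Let $z\in S^*$, where $S$ is definable in $\calR_0$. Suppose that $k>\dim S$ and that $Q_1,\dotsc,Q_k$ are positive elements of the field $\R(z)$. Then $Q_1^{\lambda_1}\dotsb Q_k^{\lambda_k}\asymp1$ for some real numbers $\lambda_j$, not all zero, from the field of exponents of $\calR_0$.
\end{enumerate}
\end{proposition}

\subsection{Structures of finite order}\label{S:order}

We say that $\calR$ has \emph{finite order} if it has a polynomially bounded reduct $\calR_0$, expanding the real field, with the following property. For every definable $f\colon\R^m\times\R\to\R$ there is a number $N$, and for each $j$ an $\calR_0$-definable set $S_j\subset\R^{j+1}$ of dimension at most $N$, such that for every $c$,
\begin{equation}\label{Eq:jet}
 \bigl(f,\partial_tf,\dotsc,\partial_t^jf\bigr)(c,t)\ \in\ S_j
 \qquad\mbox{for all but finitely many }t\,.
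\end{equation}

\begin{lemma}
A polynomially bounded structure $\calR_0$ has finite order. If it defines the restriction of $\exp$ to $[0,1]$, then $(\calR_0,\exp)$ has finite order. In particular, $\R_{\exp}$ and $\R_{{\rm an},\exp}$ have finite order.
\end{lemma}

\begin{proof}
For the first statement take $N=m+1$.

The structure $(\calR_0,\exp)$ is o-minimal, and its definable functions are given piecewise by terms built from $\exp$, $\log$, and $\calR_0$-definable functions~\cite{DMM,DS00}. We may thus assume that $f$ is such a term. Fix $c$, and let $h(t)\in\R^N$ list $c$, $t$, and the values of all subterms of $f$.

Suppose that $p$ is a subtuple of $h$ and $F$ is $\calR_0$-definable. Decompose the domain of $F$ into $C^1$ cells on which $F$ is $C^1$. Near all but finitely many $t$, the curve $p$ is $C^1$ and stays in one cell. There $(F\circ p)'$ is an $\calR_0$-definable function of $p$ and $p'$ that depends only on the cell.

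Combine this with the formulas for the derivatives of $\exp$ and $\log$, and use induction on subterms. We find that $h'=G(h)$ for all but finitely many $t$, where $G$ is taken from a finite list of $\calR_0$-definable maps that is independent of $c$. Repeating the argument gives the same statement for $(h,h',\dotsc,h^{(j)})$. Hence the jets in~\eqref{Eq:jet} lie in finitely many $\calR_0$-definable images of $\R^N$.
\end{proof}

From now on $\calR$ has finite order.

\subsection{Scales}

A \emph{scale of depth $0$} is a map $g(t)=\theta+rt$ with $\theta,r\in\R^*$ and $r\neq0$. Its \emph{signature} is the empty sequence. If $\calR$ defines $\exp$, a \emph{scale of depth $k+1$} is a map
\[
 g\ =\ \theta+\varepsilon\exp\circ\,h\,,
\]
where $\theta\in\R^*$, $\varepsilon=\pm1$, and $h$ is a scale of depth $k$. Its signature is $\varepsilon$ followed by the signature of $h$. It is \emph{steep} if $h$ is steep and $h'$ is infinite on $[-1,1]$. Every scale of depth $0$ is steep.

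Scales are continuous and strictly monotone. They are inverse to the iterated logarithms in the preparation theorems of~\cite{DS02,LR}. The next proof bounds their depth with iterated logarithmic derivatives, a device from the theory of Hardy fields~\cite{Ro}.

\begin{lemma}\label{L:scale}
For every definable $f\colon\R^m\times\R\to\R$ there is a number $k$ with the following property. Suppose that $c\in(\R^*)^m$ and that $s:=f(c,\cdot)$ is strictly monotone on a real interval $J$. Then there is a $*$-definable map $\varphi\colon[-1,1]\to J$ such that $s\circ\varphi$ is the restriction of a steep scale of depth at most $k$, and
\[
 \varphi(t)\approx\varphi(t')\quad\Longleftrightarrow\quad t\approx t'\,.
\]
\end{lemma}

\begin{proof}
We will repeatedly \emph{shrink} $J$ to a real subinterval. In this way any finite number of $*$-definable functions can be made monotone and as differentiable as we need. This has two consequences for a $*$-definable function $p$.

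First, if $p$ is infinitesimal on $J$, then after shrinking so is $p'$. Indeed, a monotone derivative is bounded on the middle third of $J$ by difference quotients. Second, if $p$ has no zeros, then after shrinking $p'/p$ is either everywhere finite or everywhere infinite. If it is finite, then $p(t)\asymp p(t')$ for all $t,t'\in J$.

Set $s_0:=s$. Given $s_j$, we stop if $J$ can be shrunk so that
\begin{equation}\label{Eq:stop}
 s_j'(t)\ \asymp\ s_j'(t')\qquad\mbox{for all }t,t'\in J\,.
\end{equation}
If $\calR$ is polynomially bounded, we stop at $j=0$: apply Proposition~\ref{P:pb}(i) to $s'$ and shrink $J$ away from $\st\theta$.

If we do not stop, then we may assume that $s_j''/s_j'$ is infinite on $J=[\alpha,\beta]$. Changing the signs of $t$ and $s_j$ for the moment, suppose that $s_j'>0$ and $s_j''/s_j'\geq L$, with $L$ positive and infinite. Set $\theta_j:=s_j(\alpha)$. As $s_j'/L-s_j$ is nondecreasing, we have $0<s_j-\theta_j<s_j'/L$ on $(\alpha,\beta]$. Shrink $J$ away from $\alpha$ and set $s_{j+1}:=\log|s_j-\theta_j|$. Then
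\begin{equation}\label{Eq:step}
 s_j=\theta_j\pm\exp s_{j+1}\,,\qquad
 s_j'=\pm s_{j+1}'\exp s_{j+1}\,,\qquad
 s_{j+1}'\ \mbox{is infinite on }J\,.
\end{equation}
When $j\geq1$, the function $\exp s_{j+1}=|s_j-\theta_j|$ is also infinite on $J$, because $s_j'$ was infinite before we shrank $J$.

Let $N$ be the number given by~\eqref{Eq:jet} for $f$. We claim that the process stops with $j\leq2N$. Suppose instead that it produces $s_0,\dotsc,s_l$ with $l=2N+1$. Define $p_0:=s'$ and $p_{j+1}:=p_j'/p_j$. After shrinking, $p_j/s_j'\approx1$ on $J$ for all $j\leq l$. Indeed, if $p_j=s_j'(1+\eta)$ with $\eta$ infinitesimal, then~\eqref{Eq:step} gives
\[
 p_{j+1}\ =\ s_{j+1}'\bigl(1-(1/s_{j+1}')'\bigr)+\frac{\eta'}{1+\eta}\,,
\]
and we may make both $(1/s'_{j+1})'$ and $\eta'$ infinitesimal. Thus $|p_{j-1}/p_j|\asymp\exp s_j$ for $1\leq j\leq l$.

Choose real points $\alpha<\beta$ of $J$ at which the $(l{+}1)$-jet of $s$ lies in $S_{l+1}^*$, and let $z$ be the pair of these jets. Set $D_j:=s_j(\beta)-s_j(\alpha)$. Each $p_j$ is a rational function of the jet, so
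\[
 Q_j\ :=\ \left|\frac{p_{j-1}(\beta)\,p_j(\alpha)}{p_j(\beta)\,p_{j-1}(\alpha)}\right|
\]
lies in $\R(z)$, and $Q_j\asymp\exp D_j$. By the mean value theorem $D_l$ is infinite. By Cauchy's mean value theorem $D_j/D_{j+1}$ is infinite for $1\leq j<l$, as it is a value of $\pm\exp s_{j+1}$. Hence every nontrivial real linear combination of $D_1,\dotsc,D_l$ is infinite. Since $\dim(S_{l+1}\times S_{l+1})<l$, this contradicts Proposition~\ref{P:pb}(ii) and proves the claim.

Suppose that we stop at $s_j$. Choose a scale $h$ of depth $0$ with $h([-1,1])=s_j(J)$, and set $\varphi:=s_j^{-1}\circ h$. By~\eqref{Eq:stop} we have $\varphi'\asymp1$, which gives the stated equivalence. By~\eqref{Eq:step}, $s\circ\varphi$ is the restriction of a steep scale of depth $j$.
\end{proof}

\section{Definable metric spaces}

A \emph{definable family of metric spaces} is a definable family of sets $\{X_a\mid a\in A\}$ with metrics $d_a$ such that $d_a(x,y)$ is a definable function of $(a,x,y)$. It is \emph{pointed} if base points $o_a\in X_a$ are given definably. The dimension of $X_a$ is its dimension as a definable set. Everything in this section applies equally to pseudometrics.

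\subsection{Gromov--Hausdorff convergence}\label{S:GH}

We recall the definition~\cite{BBI} in a form that is visibly first order. Let $(Y,o)$ be a \emph{proper} metric space, so that its closed balls are compact. For each $j\in\N$ fix points $y_0=o,y_1,\dotsc,y_r$ such that every point at distance at most $j$ from $o$ is at distance less than $1/j$ from some $y_i$. A pointed space $(X,o)$ \emph{passes the $j$th test} if it has points $x_0=o,x_1,\dotsc,x_r$ such that
\[
 |d(x_i,x_l)-d(y_i,y_l)|\ <\ 1/j\qquad\mbox{for all }i,l\,,
\]
and every point at distance at most $j-1$ from $o$ is at distance less than $2/j$ from some $x_i$.

A sequence converges to $Y$ in the pointed Gromov--Hausdorff sense if and only if each test is passed by all but finitely many of its terms. A proper limit is unique up to pointed isometry. A sequence of unpointed spaces converges to a compact space $Y$ if and only if its diameters are eventually bounded and it converges to $Y$ for some choice of base points.

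\subsection{Hulls}

Let $\{X_a\mid a\in A\}$ be a pointed definable family. For $a\in A^*$ we have a $*$-definable set $X_a^*$ with an $\R^*$-valued metric $d_a$. A point $x\in X_a^*$ is \emph{finite} if $d_a(o_a,x)\in\calO$. The \emph{hull} $\widehat X_a$ is the set of finite points with the distance $\st d_a$, where points at distance zero are identified. It is complete, by saturation. The following is standard.

\begin{lemma}\label{L:hull}
Let $Y$ be a proper pointed metric space.
\begin{enumerate}
\item $Y$ is the limit of a sequence $\{X_{a_i}\}$ if and only if it is isometric to $\widehat X_a$ for some $a\in A^*$.
\item Let $a\colon\R\to A$ be definable and let $\tau\in\R^*$ be positive and infinite. If $Y$ is isometric to $\widehat X_{a(\tau)}$, then $Y=\lim_{s\to\infty}X_{a(s)}$.
\end{enumerate}
Both statements remain true if we require that the diameters of the $X_{a_i}$ or $X_{a(s)}$ be eventually bounded and that every point of $X_a^*$ or $X^*_{a(\tau)}$ be finite.
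\end{lemma}

\begin{proof}
The set $A_j$ of parameters $a$ such that $X_a$ passes the first $j$ tests is definable. If $\widehat X_a$ is isometric to $Y$, then choosing representatives of the $y_i$ shows that $a\in A_j^*$ for all $j$. Conversely, suppose that $a\in A_j^*$ for all $j$. Then the balls of $\widehat X_a$ are totally bounded, so it is proper, and the constant sequence $\widehat X_a$ converges to $Y$. Thus the two spaces are isometric.

By saturation, $\bigcap_jA_j^*$ is nonempty if and only if every $A_j$ is nonempty, which gives (i). If $a(\tau)\in A_j^*$, then $a(s)\in A_j$ for all large real $s$ by o-minimality, which gives (ii).

For the last statement, note that every point of $X_a^*$ is finite if and only if its diameter is bounded by a real number. Add this bound to the definition of each $A_j$.
\end{proof}

\section{Degenerations of definable metric spaces}

We now restate the theorem, which identifies the limits of arbitrary sequences with the limits along definable curves.

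\begin{theorem}\label{Th:main}
Let $n\geq1$, and let $\{X_a\mid a\in A\}$ be a family of nonempty metric spaces of dimension at most $n$, definable in an o-minimal structure of finite order. There is a definable family $\{Y_b\mid b\in B\}$ of compact metric spaces of dimension at most $n$ such that the following are equivalent for a compact metric space $Y$.
\begin{enumerate}
\item $Y$ is the Gromov--Hausdorff limit of a sequence $\{X_{a_i}\mid i\in\N\}$.
\item $Y$ is isometric to $Y_b$ for some $b\in B$.
\item $Y=\lim_{s\to\infty}X_{a(s)}$ for a definable curve $a\colon\R\to A$.
\end{enumerate}
The same holds for pointed families and pointed limits, with `proper' in place of `compact'.
\end{theorem}

The proof is in Section~\ref{S:proof}. We first give two consequences.

\subsection{The topology of limits}

Walsberg~\cite{W} proved the following over any o-minimal expansion of a real closed field. A definable metric space with no infinite definable discrete subspace is definably homeomorphic to a definable set with its Euclidean topology.

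\begin{corollary}\label{C:top}
The proper pointed limits of a pointed definable family of metric spaces have finitely many homeomorphism types. If its members have dimension at most $n$, with $n\geq1$, then every compact limit is homeomorphic to a finite simplicial complex of dimension at most $n$.
\end{corollary}

\begin{proof}
Each space $Y_b$ of Theorem~\ref{Th:main} is separable, and infinite definable sets are uncountable. So $Y_b$ has no infinite definable discrete subspace. For the subspaces defined by any one formula this is a first-order statement, and so it also holds in $\calR^*$ for every $b\in B^*$.

By Walsberg's theorem, each $Y_b^*$ is $*$-definably homeomorphic to a set with the Euclidean topology. By saturation, finitely many formulas suffice to define these homeomorphisms. Hence each $Y_b$ with $b\in B$ is definably homeomorphic to a member of one of finitely many definable families of Euclidean sets. Now apply the triviality and triangulation theorems~\cite[Chs.~8 and~9]{D98}.
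\end{proof}

It is not enough for the metric tensor to be definable.

\begin{example}
Let $g$ be the round metric on $S^5\subset\mathbb C^3$. For real $p>0$, let $\eta_p$ be the unit $1$-form dual to the vector field $(iz_1,iz_2,ipz_3)$. The Riemannian metrics $g-(1-\epsilon^2)\eta_p\otimes\eta_p$, for $0<\epsilon\leq1$, form a semialgebraic family.

When $p$ is an integer the vector field generates a circle action. Its orbits have length $O(\epsilon)$, and the quotient metric is independent of $\epsilon$. The limit as $\epsilon\to0$ is therefore the weighted projective plane $\mathbb P(1,1,p)$. For $p\geq2$ this has one singular point, whose link has fundamental group $\mathbb Z/p\mathbb Z$. So infinitely many homeomorphism types occur.
\end{example}

\subsection{Tangent cones}

A \emph{tangent cone} of a metric space $(X,d)$ at $x$ is a proper pointed limit of $(X,\lambda_id,x)$ with $\lambda_i\to\infty$.

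\begin{corollary}
A definable metric space has at most one tangent cone at each point. Its tangent cones at all points belong, up to isometry, to one definable family, and they have finitely many homeomorphism types.
\end{corollary}

\begin{proof}
The set of $\lambda$ for which $(X,\lambda d,x)$ passes a given test is definable. If it is unbounded, then it contains all large $\lambda$, and this gives uniqueness. For the rest, apply Theorem~\ref{Th:main} and Corollary~\ref{C:top} to the family with parameters $(\lambda,x)$.
\end{proof}

\section{Limits of definable families}\label{S:proof}

We will parametrize every proper hull by the \emph{real} points of a definable map. The original coordinates do not suffice for this.

\begin{example}
Let $X_a=[0,1]$ with $d_a(x,y)=|f_a(x)-f_a(y)|$, where $f_a(x)=x+x/(x+a)$ and $a>0$. When $a$ is infinitesimal, $\st f_a$ identifies the hull with $[0,2]$. The real points of $X_a^*$ give only $\{0\}\cup(1,2]$. The points $at$ with $t\geq0$ real give $[0,1)$, and $\sqrt a$ gives the remaining point. Thus two scales of depth $0$ and one constant cover the hull.

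Now let $X_a=[a,1]$ and $f_a(x)=\log x/\log a$. The hull is $[0,1]$. The real points of a scale of depth $0$ give at most two of its points, while the scale $t\mapsto\exp(t\log a)$ covers it.
\end{example}

The proof has three steps.
\begin{enumerate}
\item A separable hull of a line is covered by a bounded number of scales and constants. (Lemma~\ref{L:line}.)
\item Every proper hull in a definable family is covered by the real points of one definable map. (Lemma~\ref{L:param}.)
\item The distance functions induced on these real points form a definable family. (Subsection~\ref{S:family}.)
\end{enumerate}

\subsection{Pseudometrics on a line}

Let $\rho$ be a $*$-definable pseudometric on $\R^*$. Write $u\sim v$ if $\rho(u,v)\in\mm$. Replacing $\rho$ by $\min(\rho,1)$ does not change this relation, so we assume that $\rho\leq1$. A set $C\subset\R^*$ is \emph{separable} if the metric space $C/{\sim}$, with distance $\st\rho$, is separable.

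A \emph{chart} is a steep scale $g$ such that, for $t,t'\in[-1,1]$,
\[
 g(t)\sim g(t')\quad\Longleftrightarrow\quad t\approx t'\,.
\]
Its \emph{centre} is $g(0)$. Charts may be \emph{recentred}: if $\delta\neq0$ is real and $t_0\pm\delta\in[-1,1]$, then $t\mapsto g(t_0+\delta t)$ is a chart of the same signature.

A map $g\colon\R^*\to\R^*$ \emph{captures} a point $u$ if there is a $t\in\calO$ such that $g(t')\sim u$ for all $t'\approx t$. This implies that $u\sim g(\st t)$, and it can be expressed in $(\calR^*,\calO)$.

\begin{lemma}\label{L:breaks}
If $C$ is separable, then there is a countable set $E\subset\R^*$ such that $u\sim v$ whenever $u\leq v$ lie in $C$ and $[u,v]\cap E=\emptyset$.
\end{lemma}

\begin{proof}
Let $P\subset C$ represent a countable dense subset of $C/{\sim}$. For $p\in P$ and $j\in\N$, the set $\{u\mid\rho(u,p)<1/j\}$ is a finite union of points and intervals. Let $E$ consist of the boundary points of all these sets. For each $j$, one of them contains $u$. If $[u,v]\cap E=\emptyset$, then it also contains $v$, so that $\rho(u,v)<2/j$.
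\end{proof}

\begin{lemma}\label{L:local}
For every definable family $\{\rho_c\}$ of pseudometrics on $\R$ there are numbers $k$ and $M$ with the following property. Let $\rho=\rho_c$, where $c$ has coordinates in $\R^*$, and let $C$ be a separable convex set that meets more than $M$ classes of $\sim$. Then $C$ contains the centre of a chart of depth at most $k$.
\end{lemma}

\begin{proof}
By definable choice and uniform finiteness there is a number $M$ such that, whenever $\rho_c<\delta$ is an equivalence relation on an interval with finitely many classes, it has at most $M$ classes.

Choose a closed interval $I\subset C$ that meets more than $M$ classes of $\sim$. If it met only finitely many, then $\sim$ would agree on $I$ with $\rho<\delta$ for a small real $\delta>0$. So $I/{\sim}$ is infinite. By separability and saturation, $I$ is covered by finitely many balls of any given positive real radius. Also $I/{\sim}$ is complete, by saturation. It is therefore compact and has an accumulation point, represented by some $p\in I$.

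The function $\rho(p,\cdot)$ has infinitely many standard parts on $I$. Hence it is continuous and strictly monotone on a subinterval of $I$ whose image contains a real interval $J$. Its inverse $s\colon J\to I$ belongs to a definable family that depends only on $\{\rho_c\}$. Let $k$ and $\varphi$ be given by Lemma~\ref{L:scale}, and let $g$ be the steep scale that restricts to $s\circ\varphi$. Then $\rho(p,g(t))=\varphi(t)$. By the triangle inequality, $g(t)\sim g(t')$ implies $t\approx t'$.

For the converse, consider the set
\[
 Z\ :=\ \{t\in[-1,1]\mid g(t')\not\sim g(t)\mbox{ for some }t'\in[-1,1]\mbox{ with }t'\approx t\}\,.
\]
By Lemma~\ref{L:breaks}, each point of $Z$ is infinitesimally close to a point of $g^{-1}(E)$, so $\st Z$ is countable. By Proposition~\ref{P:convex}(i), $Z$ is a finite union of convex sets, so $\st Z$ is finite. Restricting $g$ to a real interval disjoint from $Z$ and reparametrizing affinely gives a chart.
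\end{proof}

The number of charts that this provides is not bounded in a family. For the metric $\min(|u-v|,\epsilon)$ on $[0,1]$, each function $\rho(p,\cdot)$ is constant outside an interval of length $2\epsilon$. The next lemma joins the charts together.

\begin{lemma}\label{L:glue}
Let $C$ be a nonempty separable convex set, each point of which is the centre of a chart of one given signature. Then a single scale of that signature captures every point of $C$.
\end{lemma}

\begin{proof}
We use induction on the depth, for all $*$-definable pseudometrics at once. Let $E$ be as in Lemma~\ref{L:breaks}.

Suppose that the depth is $0$. For each $u\in C$ there is an $r_u>0$ such that, on $[u-r_u,u+r_u]$, we have $v\sim v'$ if and only if $v-v'\ll r_u$.

We claim that $C\subset u+r_u\calO$. If not, then by symmetry we may assume that $C$ has a point above $u+r_u\calO$. By saturation there is a positive infinite $T$ such that $u+r_uT$ lies in $C$ and is below every point of $E$ that is above $u+r_u\calO$. Set $w:=u+r_u\sqrt T$. The interval $[w,u+r_uT]$ lies in $C$ and avoids $E$, so all of its points are equivalent to $w$. As $w+r_w\not\sim w$, we have $r_w>r_u(T-\sqrt T)$. Then $u$ and $u+r_u$ both lie in $w+r_w\mm$, and so $u\sim u+r_u$. This contradiction proves the claim.

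Let $u,w\in C$. If $r_u\ll r_w$, then the claim again places $u$ and $u+r_u$ in $w+r_w\mm$, which is impossible. By symmetry $r_u\asymp r_w$. Hence $t\mapsto u+r_ut$ captures every $w\in C$.

Now suppose that the depth is positive. Reflecting the line if necessary, we may assume that the first sign of the signature is $+$. For each $u\in C$ choose an increasing chart $g_u=\theta_u+\exp h_u$ of the given signature with centre $u$. Set
\[
 r_u:=u-\theta_u\,,\qquad D_u:=\theta_u+r_u\mm\,,\qquad v_u:=g_u(-1)\,.
\]
Since $h_u'$ is infinite on $[-1,1]$, we have
\begin{align}
 &x\sim u\quad\mbox{whenever}\quad 0<x-\theta_u\asymp r_u\,,\label{Eq:class}\\
 &v_u\in D_u\,,\qquad \theta_u<v_u<u\,,\qquad v_u\not\sim u\,.\label{Eq:left}
\end{align}
We will find one point $\theta$ that can replace all the $\theta_u$. We first show that, for any choice of charts,
\begin{equation}\label{Eq:nested}
 D_w\ \subset\ D_u\qquad\mbox{whenever }w\leq u\mbox{ lie in }C\,.
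\end{equation}
After an affine change of coordinate, $\theta_u=0$ and $u=1$, so that $D_u=\mm$.

Suppose that $\st w>0$. Then $w\sim u$ by~\eqref{Eq:class}. If $\st\theta_w>0$, then~\eqref{Eq:class} for $u$ gives $v_w\sim u$. If $\st\theta_w<0$, then~\eqref{Eq:class} for $w$ gives $v_u\sim w$. Both contradict~\eqref{Eq:left}. Thus $\theta_w\in\mm$ and $D_w=\mm$.

Suppose that $w$ is finite and $\st w\leq0$. If $r_w\not\in\mm$, then~\eqref{Eq:class} for $w$ gives $v_u\sim w\sim u$, which is false. So $r_w\in\mm$, and $\theta_w\approx v_w\approx w$. When $\st w=0$ this gives $D_w\subset\mm$.

Finally, $C$ has no point with negative standard part. Otherwise it would contain a real interval $[-\delta,0]$. For each real $w\in(-\delta,0)$, the point $v_w$ would lie in $C$ and satisfy $v_w\approx w$ and $v_w\not\sim w$. Then $w\in\st E$ for uncountably many $w$, which is impossible. This proves~\eqref{Eq:nested}. Taking $w=u$ shows that $D_u$ does not depend on the chart.

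There are now two cases. If some $u_0\in C$ is equivalent to all smaller points of $C$, discard those points and set $\theta:=\theta_{u_0}$. A scale that captures $u_0$ also captures the discarded points. Otherwise, every $u\in C$ satisfies $e\leq u$ for some $e\in E\cap C$. The countably many sets $D_e$ are nested, and each is a countable intersection of intervals, so by saturation they have a common point $\theta$. In either case~\eqref{Eq:nested} gives $\theta\in D_u$ for all $u\in C$. In particular $\theta$ lies below $C$.

Set $C_1:=\log(C-\theta)$ and $\rho_1(x,y):=\rho(\theta+\exp x,\theta+\exp y)$. Then $C_1$ is convex, and it is separable for $\rho_1$. We claim that each point $\log(u-\theta)$ of $C_1$ is the centre of a chart for $\rho_1$ whose signature is the given one with its first sign removed.

In the first case, if $u\in g_{u_0}([0,\frac12])$, then we recentre the chart $h_{u_0}$. For every other $u$, in either case, $C$ has a point below $u$ that is not equivalent to $u$. That point does not lie in $g_u(\mm)$, so $C$ contains $w:=g_u(-\delta)$ for some real $\delta\in(0,\frac12)$. Computing $D_w$ from a recentring of $g_u$, we obtain
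\[
 \theta-\theta_u\ \ll\ \exp h_u(-\delta)\,.
\]
As $h_u'$ is infinite, for each $t\in[-\delta,\delta]$ there is a $\tilde t\approx t$ with $\theta+\exp h_u(t)=g_u(\tilde t)$. Thus $t\mapsto h_u(\delta t)$ is a chart for $\rho_1$. Also $\log(u-\theta)\approx h_u(0)$, so that $\log(u-\theta)=h_u(t_1)$ with $t_1\in\mm$. Recentring proves the claim.

By induction, one scale $h$ captures every point of $C_1$. Then $\theta+\exp h$ captures every point of $C$.
\end{proof}

\begin{lemma}\label{L:line}
Let $\{\rho_c\}$ be a definable family of pseudometrics on $\R$, and let the sets $U_c\subset\R^*$ be defined by one formula of $(\calR^*,\calO)$. There are definable functions $\gamma_1,\dotsc,\gamma_l$ with the following property. If $\omega\in\R^*$ is infinite and $U_c$ is separable for $\rho_c$, then every $u\in U_c$ satisfies
\[
 u\ \sim\ \gamma_i(c,\omega,t)\qquad\mbox{for some }i\mbox{ and some }t\in\R\,.
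\]
\end{lemma}

\begin{proof}
Let $k$ and $M$ be given by Lemma~\ref{L:local}. For each signature of length at most $k$, consider the points of $U_c$ that are centres of charts of that signature. Consider also the set of remaining points of $U_c$. These finitely many sets are defined by formulas of $(\calR^*,\calO)$. By Proposition~\ref{P:convex}(i), each is a union of a bounded number of convex sets.

Suppose that $U_c$ is separable. By Lemma~\ref{L:glue}, a convex set of the first kind is captured by one scale. By Lemma~\ref{L:local}, a convex set of the second kind is captured by $M$ constant maps. Thus $U_c$ is captured by a list of $K$ maps, each a constant or a scale of depth at most $k$, where $K$ is independent of $c$.

Such lists form a definable family, with parameter $z$. The statement that the list $z$ captures every point of $U_c$ is a formula of $(\calR^*,\calO)$. By Proposition~\ref{P:convex}(ii), we may take $z$ to be one of finitely many definable functions of $(c,\omega)$. Let the $\gamma_i$ be the members of these lists.
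\end{proof}

\subsection{The limiting family}\label{S:family}

Let $\{X_a\mid a\in A\}$ be a pointed definable family of metric spaces of dimension at most $n$, with $n\geq1$. By cell decomposition there is a definable family of surjections $\R^n\to X_a$, and we may assume that they send $0$ to $o_a$. Pulling back the metrics does not change the hulls. We therefore assume that $X_a=\R^n$, with base point $0$ and a pseudometric $d_a$.

\begin{lemma}\label{L:param}
There is a definable map $\sigma\colon A\times\R\times\R^n\to\R^n$ with $\sigma(a,\omega,0)=0$ that has the following property. If $a\in A^*$ has a proper hull and $\omega\in\R^*$ is infinite, then every finite point of $X_a^*$ is at infinitesimal distance from $\sigma(a,\omega,t)$ for some $t\in\R^n$.
\end{lemma}

\begin{proof}
For $j=0,\dotsc,n$ we construct a finite set $\Sigma_j$ of definable maps, independent of $a$ and $\omega$. Every finite point of $X_a^*$ will be at infinitesimal distance from a point
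\begin{equation}\label{Eq:partial}
 \sigma(a,\omega,x,t)\qquad\mbox{with}\quad
 \sigma\in\Sigma_j\,,\quad x\in(\R^*)^{n-j}\,,\quad t\in\R^j\,.
\end{equation}
For $j=0$ take the single map $\sigma(a,\omega,x)=x$.

Let $j<n$ and $\sigma\in\Sigma_j$. Write $x=(x',u)$ and $c:=(a,\omega,x',t)$. Let $\rho_c$ be the pullback of $d_a$ along the curve $u\mapsto\sigma(a,\omega,x',u,t)$, and let $U_c$ be the set of $u$ whose image is finite. Then $U_c$ is separable, since $\widehat X_a$ is. Let $\gamma_1,\dotsc,\gamma_l$ be the functions of Lemma~\ref{L:line} for this family. Put into $\Sigma_{j+1}$ the maps
\[
 (a,\omega,x',t,t')\ \longmapsto\
 \sigma\bigl(a,\omega,x',\gamma_i(c,\omega,t'),t\bigr)\,,
\]
for each $i$ and each $\sigma\in\Sigma_j$. By Lemma~\ref{L:line}, every finite point of the form~\eqref{Eq:partial} is at infinitesimal distance from a value of one of these maps with $t'$ real.

Add the constant map $0$ to $\Sigma_n$. Combine the maps of $\Sigma_n$ into one by means of a definable surjection $\R^n\to\Sigma_n\times\R^n$ that sends $0$ to a point over the constant map.
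\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
We first treat pointed limits. Let $\sigma$ be the map of Lemma~\ref{L:param}. For $a\in A^*$ and $\omega\in\R^*$, consider the function
\begin{equation}\label{Eq:e}
 \R^n\times\R^n\ \longrightarrow\ [0,\infty]\,,\qquad
 (t,t')\ \longmapsto\ \st d_a\bigl(\sigma(a,\omega,t),\sigma(a,\omega,t')\bigr)\,.
\end{equation}
Apply Proposition~\ref{P:tame}(i) to the graph of its finite part. It shows that all of these functions belong to one definable family $\{e_b\}$.

Let $\Phi(a,\omega,b)$ be the formula of $(\calR^*,\R)$ which makes three assertions: $a\in A^*$; the function~\eqref{Eq:e} equals $e_b$; and every finite point of $X_a^*$ is at infinitesimal distance from $\sigma(a,\omega,t)$ for some $t\in\R^n$. Let $B$ be the set of real parameters $b$ such that $\Phi(a,\omega,b)$ holds for some $a$ and $\omega$. By Proposition~\ref{P:tame}(i), $B$ is definable.

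For $b\in B$, the function $e_b$ is a pseudometric on $\{t\mid e_b(0,t)<\infty\}$. Definable choice selects one point from each class of points at distance zero. This gives a pointed definable family $\{Y_b\mid b\in B\}$ of metric spaces with $Y_b\subset\R^n$. If $\Phi(a,\omega,b)$ holds, then $Y_b$ is isometric to $\widehat X_a$.

We show that $Y_b$ is proper. It is complete, being a hull. If one of its balls were not totally bounded, then for some real $\delta>0$ a ball of real radius in $X_a^*$ would not be covered by finitely many balls of radius $\delta$. By saturation, that ball would contain $(2^{\aleph_0})^+$ points at mutual distance at least $\delta$. This is impossible, as $\widehat X_a$ is in bijection with $Y_b\subset\R^n$.

Suppose that (i) holds. By Lemma~\ref{L:hull}(i), $Y$ is isometric to $\widehat X_a$ for some $a\in A^*$. Choose an infinite $\omega$, and choose $b$ so that $e_b$ is the function~\eqref{Eq:e}. By Lemma~\ref{L:param}, $\Phi(a,\omega,b)$ holds. Thus $b\in B$ and $Y$ is isometric to $Y_b$, which is (ii).

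Suppose that (ii) holds. Let $\tau\in\R^*$ be positive and infinite, and let $\mathcal H\preceq\calR^*$ be its definable closure. By Proposition~\ref{P:tame}(ii), $\Phi(a,\omega,b)$ holds in $(\calR^*,\R)$ for some $a$ and $\omega$ with coordinates in $\mathcal H$. Then $a=a(\tau)$ for a definable curve in $A$. Lemma~\ref{L:hull}(ii) gives $Y=\lim_{s\to\infty}X_{a(s)}$, which is (iii). That (iii) implies (i) is immediate.

For compact limits of an unpointed family, make the base point an additional parameter, and add to $\Phi$ the assertion that every point of $X_a^*$ is finite. The spaces $Y_b$ are then bounded and proper, so they are compact. The same three implications follow from Subsection~\ref{S:GH} and the last statement of Lemma~\ref{L:hull}.
\end{proof}

\end{document}
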